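# ENVELOPING ALGEBRAS OF GENERALIZED VIRASORO ALGEBRAS AND THEIR DIVISION RINGS OF FRACTIONS

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

To each additive subgroup $M$ of $\mathbb C$, Su and Zhao [SZ] attach a generalized Virasoro algebra ${\rm Vir}[M]$. The case $M=\mathbb Z$ is the Virasoro algebra, and finitely generated $M$ give the higher rank algebras of [PZ]. The isomorphisms between these Lie algebras are known [DZ, SZ]. Here we consider the central quotients $U(M,\kappa)=U({\rm Vir}[M])/(c-\kappa)$ and their division rings of fractions $D(M,\kappa)$.

Three classical problems on enveloping algebras make sense for these rings. The first is Dixmier's problem of deciding when two central quotients are isomorphic, which he solved for ${\rm sl}_2$ in [D2]. The second is his question whether every endomorphism is an automorphism, asked for the Weyl algebra in [D1]. The third is the problem of Gelfand and Kirillov [GK] of classifying the division rings of fractions. For ${\rm sl}_2$ the division ring is the first Weyl skew field, whatever the central character.

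To our knowledge none of the three has been answered for the Virasoro algebra. Sierra and Walton [SW] showed that its enveloping algebra is not noetherian. Iyudu and Sierra [IS] proved that $U(\mathbb Z,\kappa)$ is primitive and that its surjective endomorphisms are bijective. Petukhov and Sierra [PS1, PS2] studied the associated Poisson ideals. Recently Pham and Tan [PT] proved that $U(\mathbb Z,\kappa)$ is simple for $\kappa\ne0$.

In this paper we solve the three problems for every $M$. Section 2 fixes notation, and Section 3 contains four lemmas on the associated Poisson field. In Section 4 we prove that

$$D(N,\kappa')\simeq D(M,\kappa)\iff aN=M\ \text{ and }\ \kappa'=a\kappa\ \text{ for some } a\in\mathbb C^*,$$

see Theorem 4.1. Thus, unlike that of ${\rm sl}_2$, the division ring of the Virasoro algebra determines the central charge up to sign. The classification of the $U(M,\kappa)$ up to isomorphism and up to Morita equivalence follows. In Section 5 we find all embeddings between the algebras $U(M,\kappa)$, see Theorem 5.2. Together with [PT], this shows that for $\kappa\neq0$ every endomorphism of $U(M,\kappa)$ is an automorphism. Section 6 classifies the division rings of the generalized Witt algebras $W(A,T)$ with $\dim T<\infty$.

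The main idea comes from [SZ, Lemmas 3.1 and 3.3]. There, finite dimensional subalgebras are controlled by ordering $M$, observing that elements with different extreme terms generate an infinite dimensional subalgebra, and then changing the ordering. We apply this to the variables occurring in the symbol of a noncommutative fraction. The fact that a Poisson bracket creates a new largest variable was already used for $M=\mathbb Z$ in [PS1], and the study of locally finite elements through leading terms goes back to [D1].

## §2. The algebras $U(M,\kappa)$ and $D(M,\kappa)$

Throughout, $M$ and $N$ are nonzero additive subgroups of $\mathbb C$. All homomorphisms of algebras are unital and $\mathbb C$-linear.

**Definition 2.1.** For $\kappa\in\mathbb C$, let $U(M,\kappa)$ be the associative algebra with generators $L_\mu$, $\mu\in M$, and relations

$$[L_\mu,L_\nu]=(\nu-\mu)L_{\mu+\nu}+\tfrac{\kappa}{12}\mu^3\delta_{\mu+\nu,0}.\tag{2.1}$$

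This is $U({\rm Vir}[M])/(c-\kappa)$, where our $L_0$ is the element $L_0+c/24$ of [SZ]. By the PBW theorem it is a domain. Its finitely generated subalgebras have subexponential growth, so it is an Ore domain [KL]. We denote its division ring of fractions by $D(M,\kappa)$.

If $a\in\mathbb C^*$, $aN\subseteq M$ and $\chi\in{\rm Hom}(N,\mathbb C^*)$, then (2.1) shows that

$$U(N,a\kappa)\to U(M,\kappa),\qquad L_\nu\mapsto a^{-1}\chi(\nu)L_{a\nu}\tag{2.2}$$

is an injective homomorphism. It is bijective exactly when $aN=M$.

Write $U=U(M,\kappa)$ and $D=D(M,\kappa)$. The graded algebra of the PBW filtration of $U$ is $S=\mathbb C[x_\rho\,|\,\rho\in M]$. Let $K$ be its field of fractions, let $K_d$ be the space of homogeneous rational functions of degree $d$, and put $\partial_\rho=\partial/\partial x_\rho$. The Poisson bracket of $K$ is

$$\{f,g\}=\sum_{\rho,\nu}(\nu-\rho)\,x_{\rho+\nu}\,\partial_\rho f\,\partial_\nu g.\tag{2.3}$$

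The degree and the symbol extend multiplicatively from $U$ to $D$. So each nonzero $y\in D$ has a degree $\deg y\in\mathbb Z$ and a symbol $\sigma(y)\in K_{\deg y}$. We have

$$\deg[y,z]\le\deg y+\deg z-1.\tag{2.4}$$

Equality holds if and only if $\{\sigma(y),\sigma(z)\}\ne0$, and then this bracket is $\sigma([y,z])$.

Fix an injective additive map $\ell:M\to\mathbb R$. It exists because $\dim_{\mathbb Q}\mathbb C=\dim_{\mathbb Q}\mathbb R$. *All inequalities between elements of $M$ refer to the archimedean ordering given by $\ell$.* To *reverse the ordering* is to replace $\ell$ by $-\ell$. We say that $x_\rho$ *occurs* in $f\in K$ if $\partial_\rho f\neq0$, and we call $x_\rho$ positive or negative according to the sign of $\rho$. Put

$${\rm supp}\,f=\{\rho\,|\,\partial_\rho f\ne0\},\qquad {\rm top}\,f=\max({\rm supp}\,f\cup\{0\}).$$

Let $E=\{x_0,\cdot\}=\sum\rho\,x_\rho\partial_\rho$. We say that $f$ has *weight* $\rho$ if $Ef=\rho f$. Expanding denominators in geometric series writes each $f\in K$ uniquely as a series of terms with descending weights in $M$. This expansion respects products, and $E$ acts on it term by term. Hence we have the following.

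**Lemma 2.2.** *The eigenvalues of $E$ on $K$ lie in $M$, and $E^2f=0$ implies $Ef=0$. The highest weight of a product is the sum of the highest weights of the factors.* ∎

We also need the lower order terms of elements of $D$. Let $\widehat K$ be the space of series $\sum_{d\le d_0}z_d$ with $z_d\in K_d$.

**Lemma 2.3.** *There is an embedding of $D$ into $\widehat K$ under which the first nonzero term of $z$ is $\sigma(z)$, and the product is given by*

$$f*g=\sum_{r\ge0}C_r(f,g),\qquad C_r(f,g)\in K_{d+e-r}\quad(f\in K_d,\ g\in K_e).$$

*Here $C_0(f,g)=fg$, $\ C_1(f,g)-C_1(g,f)=\{f,g\}$, and*

$${\rm top}\,C_r(f,g)\le(r+1)\max({\rm top}\,f,{\rm top}\,g).\tag{2.5}$$

*Proof.* Identify $U$ with $S$ by symmetrization. The product becomes the star product of Gutt [G], which is determined by $e^X*e^Y=e^{{\rm BCH}(X,Y)}$, with the central element set equal to $\kappa$. A bracket of $s$ letters in the Campbell–Hausdorff series contributes $s$ partial derivatives. It also contributes either a constant, or one variable whose index is the sum of the $s$ indices. So it lowers the degree by at least $s-1$.

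Therefore $C_r(f,g)$ is a polynomial in the partial derivatives of $f$ and $g$ and in variables $x_\rho$, where $\rho$ is a sum of at most $r+1$ elements of ${\rm supp}\,f\cup{\rm supp}\,g$. This gives (2.5). The $C_r$ are bidifferential operators, so they extend to $K$ and make $\widehat K$ an associative algebra. Its nonzero elements are invertible, by successive approximation. Hence $U\to\widehat K$ extends to $D$. ∎

## §3. Extreme variables in the Poisson field

Let $f,g\in K$ with ${\rm top}\,f>0$. We say that $g$ is *tied* to $f$ if there is $\lambda\in K$ such that $\partial_\rho g=\lambda\,\partial_\rho f$ for all $\rho>0$. In that case every positive variable of $g$ occurs in $f$.

**Lemma 3.1.** *Suppose ${\rm top}\,f=\tau>0$ and $g$ is not tied to $f$. Then there is $\beta>0$ such that ${\rm top}\,\{f,\cdot\}^kg=\beta+k\tau$ for all $k\ge1$.*

*Proof.* Put $\lambda=\partial_\tau g/\partial_\tau f$. Let $\beta$ be the largest index with $\partial_\beta g\neq\lambda\partial_\beta f$. Then $\beta>0$ and $\beta\neq\tau$. Since $\{f,f\}=0$,

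$$\{f,g\}=\sum_{\rho\le\tau,\ \nu\le\beta}(\nu-\rho)\,x_{\rho+\nu}\,\partial_\rho f\,(\partial_\nu g-\lambda\partial_\nu f).$$

If ${\rm top}\,g>\tau$, then $\beta={\rm top}\,g$. So in all cases $\beta+\tau$ exceeds both ${\rm top}\,f$ and ${\rm top}\,g$. Thus $x_{\beta+\tau}$ occurs only in the term $(\rho,\nu)=(\tau,\beta)$, which is nonzero, and no larger variable occurs. Hence ${\rm top}\{f,g\}=\beta+\tau$. In particular $\{f,g\}$ is not tied to $f$, and we can repeat the argument. ∎

We say that ${\rm ad}\,y$ is *locally finite at $z$* if the elements $({\rm ad}\,y)^kz$ span a finite dimensional space.

**Lemma 3.2.** *Let $y,z\in D$ be nonzero, with ${\rm top}\,\sigma(y)>0$. If ${\rm ad}\,y$ is locally finite at $z$, then $\sigma(z)$ is tied to $\sigma(y)$.*

*Proof.* Otherwise, by Lemma 3.1 and (2.4), the symbols of the elements $({\rm ad}\,y)^kz$ involve infinitely many variables. But the symbols of the elements of a finite dimensional subspace of $D$ span a finite dimensional space. ∎

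**Lemma 3.3.** *Let $f\in\mathbb C(x_\rho\,|\,\rho\ge0)$ and $g\in\mathbb C(x_\rho\,|\,\rho\le0)$ be nonzero and homogeneous, of weights $\mu\neq0$ and $-\mu$. If $\{g,f\}\in\mathbb Cx_0$, then*

$$f=\alpha\,x_0^{\,e}x_\mu,\qquad g=\beta\,x_0^{-e}x_{-\mu}$$

*for some $\alpha,\beta\in\mathbb C^*$ and $e\in\mathbb Z$.*

*Proof.* We separate terms by their eigenvalues under $E_+=\sum_{\rho>0}\rho\,x_\rho\partial_\rho$. By (2.3),

$$\{g,f\}=\mu\,\partial_0(fg)+\sum_{\rho<0<\nu}(\nu-\rho)\,x_{\rho+\nu}\,\partial_\rho g\,\partial_\nu f.\tag{3.1}$$

The first term has eigenvalue $\mu$. The term $(\rho,\nu)$ has eigenvalue $\mu-\min(\nu,-\rho)$, and $x_0$ has eigenvalue $0$. Therefore $\partial_0(fg)=0$.

So $\partial_0f/f=-\partial_0g/g$ lies in $\mathbb C(x_0)$. By homogeneity it equals $e/x_0$, and $e$ is an integer because it is the order of $f$ along $x_0=0$. Replacing $f,g$ by $x_0^{-e}f$, $x_0^eg$ does not change (3.1). Thus we may assume that $x_0$ occurs in neither function.

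Both functions are nonconstant, since $\mu\ne0$. Let $n=\min{\rm supp}\,f$ and $-m=\max{\rm supp}\,g$. As $-m<n-m<n$, the variable $x_{n-m}$ occurs in neither function. Its coefficient in (3.1) is

$$\sum_{\rho+\nu=n-m}(\nu-\rho)\,\partial_\rho g\,\partial_\nu f.$$

The summands have the distinct eigenvalues $\mu-\nu$, and the summand with $\nu=n$ is nonzero. So $x_{n-m}$ occurs in $\{g,f\}$. This forces $n=m$, and the coefficient must be a nonzero constant. Hence $n=\mu$ and $\partial_{-\mu}g\,\partial_\mu f\in\mathbb C^*$. The two factors depend on disjoint sets of variables, so both are constants. Thus

$$f=\alpha x_\mu+f',\qquad g=\beta x_{-\mu}+g',$$

where $f'$ involves only indices $>\mu$ and $g'$ only indices $<-\mu$.

The terms of eigenvalue $0$ in (3.1) now give $\beta\{x_{-\mu},f'\}+\alpha\{g',x_\mu\}=0$. If $f'\ne0$, it is nonconstant. With $n'=\min{\rm supp}\,f'$, the positive variable $x_{n'-\mu}$ then occurs in the first bracket, while the second involves only negative variables. Hence $f'=0$, and in the same way $g'=0$. ∎

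The next lemma says that the Virasoro cocycle does not become a coboundary with coefficients in $K$. Its proof uses the local functions of [PS2]. The last step is a form of the fact, also in [PS2], that this cocycle is nontrivial on subalgebras of finite codimension.

**Lemma 3.4.** *Let $0\ne\mu\in M$ and $\gamma\in\mathbb C$. Suppose that $\beta_n\in K$, $n\in\mathbb Z$, satisfy*

$$\{x_{m\mu},\beta_n\}-\{x_{n\mu},\beta_m\}-(n-m)\mu\,\beta_{m+n}=\gamma\,m^3\delta_{m+n,0}\tag{3.2}$$

*for all $m,n\in\mathbb Z$. Then $\gamma=0$.*

*Proof.* Let $\Sigma\subset M$ be a finite nonempty set containing the supports of $\beta_{\pm1},\beta_{\pm2}$, and put $r=|\Sigma|$. Let $R$ be the field of fractions of $\mathbb C[M^r][\xi_1,\dots,\xi_r]$. Write $t_i^\rho$ for the element $\rho$ in the $i$-th copy of $M$. Give $R$ the Poisson bracket with $\{\xi_i,t_i^\rho\}=\rho\,t_i^\rho$, all other brackets of generators being zero. Then

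$$\pi:S\to R,\qquad x_\rho\mapsto\sum_i\xi_it_i^\rho$$

is a Poisson homomorphism. Since $\det(t_i^\rho)_{i\le r,\,\rho\in\Sigma}\ne0$, the elements $\pi(x_\rho)$, $\rho\in\Sigma$, are algebraically independent. So the localization of $S$ at $\ker\pi$ contains $\beta_{\pm1},\beta_{\pm2}$. This localization is closed under brackets, so by (3.2) it contains every $\beta_n$. Put $\bar\beta_n=\pi(\beta_n)$.

With $s_i=t_i^\mu$, the derivations $X_n=\{\pi(x_{n\mu}),\cdot\}$ of $R$ are

$$X_n=\sum_i\big(s_i^n\{\xi_i,\cdot\}+n\,\xi_is_i^{n-1}\{s_i,\cdot\}\big).$$

Write $\prod_i(z-s_i)^2=\sum_{j\ge0}q_jz^j$. Each $s_i$ is a double root, so $\sum_jq_jX_{j+k}=0$ for all $k\in\mathbb Z$. Apply $\pi$ to (3.2) with $(m,n)=(i+k,\,j-k)$, multiply by $q_iq_j$, and sum over $i,j$. The terms with derivations vanish, and we are left with

$$-\mu\sum_{i,j}q_iq_j\,(j-i-2k)\,\bar\beta_{i+j}=\gamma\,q_0^2\,k^3\qquad\text{for all }k\in\mathbb Z.$$

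The left side has degree at most one in $k$, and $q_0\neq0$. Hence $\gamma=0$. ∎

## §4. Isomorphisms of the division rings

**Theorem 4.1.** *The division rings $D(N,\kappa')$ and $D(M,\kappa)$ are isomorphic if and only if $aN=M$ and $\kappa'=a\kappa$ for some $a\in\mathbb C^*$.*

*Proof.* Sufficiency follows from (2.2). Let $\varphi:D(N,\kappa')\to D$ be an isomorphism, and put

$$y_\nu=\varphi(L_\nu),\qquad f_\nu=\sigma(y_\nu),\qquad B=\varphi(U(N,\kappa')).$$

Every element of $D$ is a quotient of elements of $B$. Hence the symbols of the elements of $B$ generate the field $K$. In particular:

$$\text{every variable } x_\rho \text{ occurs in } \sigma(b) \text{ for some } b\in B.\tag{4.1}$$

**Claim 1.** *There is $a\in\mathbb C^*$ with $f_0=a^{-1}x_0$ and $aN=M$.*

The operator ${\rm ad}\,y_0$ is diagonalizable on $B$, with eigenvalues in $N$. By Lemma 3.2 and (4.1), ${\rm top}\,f_0=0$. The same holds for the reversed ordering, so $f_0=\alpha x_0^d$ with $\alpha\in\mathbb C^*$. From $[y_0,y_\nu]=\nu y_\nu$ and (2.4) we get $d\ge1$.

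Choose $b\in B$ with $E\sigma(b)\neq0$. By Lemma 2.2, $E^k\sigma(b)\ne0$ for all $k$. So $({\rm ad}\,y_0)^kb$ has symbol $(d\alpha x_0^{d-1})^kE^k\sigma(b)$. Its degree must stay bounded, whence $d=1$.

Put $a=\alpha^{-1}$. Then ${\rm ad}\,y_0$ induces $a^{-1}E$ on symbols. Thus $f_\nu$ has weight $a\nu$, and $aN\subseteq M$. Moreover, for $b\in B$ all weights in the expansion of $\sigma(b)$ lie in $aN$. Writing $x_\rho=\sigma(b_1)/\sigma(b_2)$ and comparing highest weights gives $\rho\in aN$. This proves Claim 1.

By (2.2), $U(N,\kappa')\simeq U(M,\kappa'/a)$. So from now on we assume that $N=M$, that $f_0=x_0$, and that $f_\nu$ has weight $\nu$. We must show that $\kappa'=\kappa$.

Put $w(\nu)=\deg y_\nu-1$. By (2.4), $w(\rho+\nu)\le w(\rho)+w(\nu)$ whenever $\rho\ne\nu$. Let $\mu\ne0$. Then for each $\nu\in M$ and each integer $m\ge1$ there is a constant $C$ such that

$$w(\nu+k\mu)\le C+k\,w(m\mu)/m\qquad\text{for all }k\ge0.\tag{4.2}$$

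We also use the following consequence of the Leibniz rule. If $b\in B$ is a linear combination of products $y_{\nu_1}\cdots y_{\nu_r}$, then $({\rm ad}\,y_\mu)^kb$ is a linear combination of the products

$$y_{\nu_1+k_1\mu}\cdots y_{\nu_r+k_r\mu},\qquad k_i\ge0,\quad \textstyle\sum k_i=k,\tag{4.3}$$

in which a factor $y_0$ may be replaced by $1$.

**Claim 2.** *$w(m\mu)=m\,w(\mu)$ for all $\mu\neq0$ and $m\ge1$.*

Let $m,n\ge1$. Since $f_{n\mu}$ has nonzero weight, we may assume that ${\rm top}\,f_{n\mu}>0$, reversing the ordering if necessary. By (4.1), there is $b\in B$ whose symbol is not tied to $f_{n\mu}$. By Lemma 3.1,

$$\deg({\rm ad}\,y_{n\mu})^kb=\deg b+k\,w(n\mu).$$

By (4.2) and (4.3), this degree is at most $C'+kn\,w(m\mu)/m$, with $C'$ independent of $k$. Hence $w(n\mu)/n\le w(m\mu)/m$ for all $m,n\geq1$, and Claim 2 follows.

**Claim 3.** *If ${\rm top}\,f_\mu=\tau>0$, then $f_{2\mu}$ is not tied to $f_\mu$.*

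Assume that $\partial_\rho f_{2\mu}=\lambda\partial_\rho f_\mu$ for all $\rho>0$. Then $f_{2\mu}$ and $\lambda$ have top at most $\tau$. In the expression (2.3) for $\{f_{2\mu},g\}-\lambda\{f_\mu,g\}$, only terms with $\rho\le0$ remain. Therefore

$${\rm top}\big(\{f_{2\mu},g\}-\lambda\{f_\mu,g\}\big)\le\max({\rm top}\,g,\tau)\qquad\text{for all }g\in K.\tag{4.4}$$

Put $w=w(\mu)$. Fix $\nu\in M$ and let $z_k=y_{\nu+k\mu}$ for $k\ge0$. By (4.2), there is an integer $C$ with $\deg z_k\le C+kw$ for all $k$. Using Lemma 2.3, write

$$z_k=\sum_{j\ge0}z_{k,j},\qquad z_{k,j}\in K_{C+kw-j}.$$

We show by induction on $j$ that *${\rm top}\,z_{k,j}$ is bounded as $k$ varies.* For large $k$ we have

$$[y_\mu,z_k]=\alpha_kz_{k+1},\qquad[y_{2\mu},z_k]=\alpha_k'z_{k+2}$$

with nonzero scalars $\alpha_k,\alpha'_k$. By Claim 2, $\deg y_\mu=w+1$ and $\deg y_{2\mu}=2w+1$. Comparing homogeneous components gives

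$$\alpha_kz_{k+1,j}=\{f_\mu,z_{k,j}\}+R_k,\qquad\alpha'_kz_{k+2,j}=\{f_{2\mu},z_{k,j}\}+R'_k.$$

Here $R_k$ and $R'_k$ are obtained by applying the operators $C_r$, $r\le j+1$, to the $z_{k,i}$ with $i<j$ and to the first $j+1$ components of $y_\mu$ and $y_{2\mu}$. By (2.5) and the induction hypothesis, their tops are bounded. (For $j=0$ they vanish.) Subtract $\lambda$ times the first equation from the second and use (4.4). We obtain

$${\rm top}\,z_{k+2,j}\le\max({\rm top}\,z_{k+1,j},\ {\rm top}\,z_{k,j},\ \tau_j)$$

with $\tau_j$ independent of $k$. This completes the induction.

Now take $b\in B$ whose symbol is not tied to $f_\mu$, and put $b_k=({\rm ad}\,y_\mu)^kb$. By Lemma 3.1, $\deg b_k=\deg b+kw$. Moreover ${\rm top}\,\sigma(b_k)$ is unbounded, because the ordering is archimedean.

On the other hand, apply the preceding paragraph to the finitely many $\nu_i$ in (4.3), with constants $C_i$. The bounds $C_i+k_iw$ for the degrees of the factors add up to $\sum C_i+kw$. This differs from $\deg b_k$ by an integer independent of $k$. Hence there is $J$, independent of $k$, such that the component of degree $\deg b_k$ of (4.3) involves only the components $z_{k_i,j}$ with $j\le J$ and the operators $C_r$ with $r\le J$. The number of factors is also bounded. By (2.5), ${\rm top}\,\sigma(b_k)$ is bounded. This contradiction proves Claim 3.

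**Claim 4.** *For $\mu\ne0$ we have $f_\mu=\chi(\mu)\,x_0^{w(\mu)}x_\mu$ with $\chi(\mu)\in\mathbb C^*$, and $w(-\mu)=-w(\mu)$.*

Suppose that ${\rm top}\,f_\mu>0$. The element $({\rm ad}\,y_\mu)^ky_{2\mu}$ is a nonzero multiple of $y_{(k+2)\mu}$. So by Claim 3 and Lemma 3.1, the tops of the $f_{k\mu}$, $k\ge1$, are unbounded. Each $y_{k\mu}$ with $k\ge1$ is killed by a power of ${\rm ad}\,y_{-\mu}$. By Lemma 3.2 we conclude that

$${\rm top}\,f_\mu>0\ \Longrightarrow\ {\rm top}\,f_{-\mu}=0.$$

This implication holds for every $\mu\ne0$ and for both orderings.

Since $f_\mu$ has nonzero weight, we may choose the ordering so that it contains a positive variable. Then $f_{-\mu}$ contains no positive variable, so it contains a negative one. By the implication for $-\mu$ and the reversed ordering, $f_\mu$ contains no negative variable. Finally, $[y_{-\mu},y_\mu]$ has symbol $2\mu x_0$, so $\{f_{-\mu},f_\mu\}$ is $0$ or $2\mu x_0$. Claim 4 now follows from Lemma 3.3.

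It remains to compare the central charges, and for this one cyclic subgroup is enough. Fix $\mu\ne0$, and put $e=w(\mu)$ and $\chi(0)=1$. By Claims 2 and 4,

$$f_{n\mu}=\chi(n\mu)\,x_0^{ne}x_{n\mu}\qquad\text{for all }n\in\mathbb Z.$$

A direct computation gives

$$\{x_0^{me}x_{m\mu},\,x_0^{ne}x_{n\mu}\}=(n-m)\mu\,x_0^{(m+n)e}x_{(m+n)\mu}.$$

Hence $\chi(m\mu)\chi(n\mu)=\chi((m+n)\mu)$ for $m\ne n$, and so $\chi(n\mu)=\chi(\mu)^n$.

We remove the factors $x_0^{ne}$ by a twist of the kind introduced in [Z]. Define rational functions

$$p_n(z)=\prod_{i=0}^{n-1}(z+i\mu),\qquad p_{-n}(z)=p_n(z-n\mu)^{-1}\qquad(n\ge0).$$

They satisfy $p_m(z+n\mu)\,p_n(z)=p_{m+n}(z)$ for all $m,n\in\mathbb Z$. Put

$$y'_n=\chi(\mu)^{-n}\,y_{n\mu}\,p_n(y_0)^{-e}.$$

Since $y_0\,y_{n\mu}=y_{n\mu}(y_0+n\mu)$, we have

$$y'_my'_n=\chi(\mu)^{-m-n}\,y_{m\mu}y_{n\mu}\,p_{m+n}(y_0)^{-e}.$$

Therefore

$$[y'_m,y'_n]=(n-m)\mu\,y'_{m+n}+\tfrac{\kappa'}{12}m^3\mu^3\delta_{m+n,0}.\tag{4.5}$$

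Also $\sigma(y'_n)=x_{n\mu}$, so $y'_n=L_{n\mu}+u_n$ with $\deg u_n\le0$. Let $\beta_n\in K_0$ be the component of degree $0$ of $u_n$. Subtract (2.1) from (4.5) and take components of degree $0$. Since $\deg[u_m,u_n]<0$, the result is (3.2) with $\gamma=(\kappa'-\kappa)\mu^3/12$. By Lemma 3.4, $\kappa'=\kappa$. ∎

**Corollary 4.2.** *The following conditions are equivalent:*

*(i) $U(N,\kappa')\simeq U(M,\kappa)$;*

*(ii) $U(N,\kappa')$ and $U(M,\kappa)$ are Morita equivalent over $\mathbb C$;*

*(iii) $D(N,\kappa')\simeq D(M,\kappa)$;*

*(iv) $aN=M$ and $\kappa'=a\kappa$ for some $a\in\mathbb C^*$.*

*For $M=N=\mathbb Z$ they hold exactly when $\kappa'=\pm\kappa$.*

*Proof.* Only (ii) ⇒ (iii) needs comment. Write $U(N,\kappa')\simeq{\rm End}_U(P)$ for a progenerator $P$. This ring is an order in ${\rm End}_D(P\otimes_UD)$, which is a matrix ring over $D$ [MR, Chapter 3]. It is also an Ore domain, so the matrices have size one. ∎

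## §5. Embeddings of the enveloping algebras

Property (4.1) is not available for a homomorphism that need not be surjective. We replace it by a growth estimate and a deformation of the filtration.

Let $U_{\ge0}$ and $U_{\le0}$ be the subalgebras of $U$ generated by the $L_\rho$ with $\rho\ge0$ and $\rho\le0$ respectively. For real $t,t'>0$, give $L_\rho$ the degree $1+t\,\ell(\rho)$ if $\rho\ge0$, and the degree $1-t'\ell(\rho)$ if $\rho\le0$. This defines a filtration of $U$ with graded algebra $S$. Denote its symbol map by $\sigma_{t,t'}$.

Commutators lower this degree by at least $1$. The induced bracket is (2.3) with the terms omitted in which $\rho$ and $\nu$ have strictly opposite signs. The proofs of Lemmas 3.1 and 3.2 apply without change to this bracket and to $\sigma_{t,t'}$, for both orderings.

**Lemma 5.1.** *Let $B'\subseteq U$ be a subalgebra of infinite Gelfand–Kirillov dimension. Let $y\in U$ be such that ${\rm ad}\,y$ is locally finite at each element of $B'$.*

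*(i) If $\sigma_{t,t'}(y)$ contains a positive variable, then the symbols $\sigma_{t,t'}(b)$, $b\in B'$, involve infinitely many negative variables, and $\sigma_{t,t'}(y)$ contains no negative variable.*

*(ii) $y$ lies in $U_{\ge0}$ or in $U_{\le0}$.*

*Proof.* (i) Suppose that the symbols of $B'$ involved only finitely many variables. Then the dimension of the space of elements of $B'$ of degree at most $r$ would be bounded by a polynomial in $r$. This is impossible. By Lemma 3.2 only finitely many positive variables occur, so infinitely many negative ones do. The last assertion is Lemma 3.2 for the reversed ordering.

(ii) Suppose not, and write $y$ in a PBW basis. Then some monomial of $y$ contains a positive index, and some monomial contains a negative index. For a large real number $T$, consider the connected set

$$\Gamma=\{(t,t')\,|\,1\le t,t'\le T,\ \max(t,t')=T\}.$$

Let $\Gamma_+$ and $\Gamma_-$ be the sets of points of $\Gamma$ at which $\sigma_{t,t'}(y)$ contains a positive, respectively a negative, variable. They are closed, since the degree of each monomial is continuous in $(t,t')$.

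If $T$ is large, no power of $L_0$ is a leading monomial of $y$ at any point of $\Gamma$. So $\Gamma=\Gamma_+\cup\Gamma_-$. For large $T$ we also have $(T,1)\in\Gamma_+$ and $(1,T)\in\Gamma_-$. Hence $\Gamma_+$ meets $\Gamma_-$, contrary to (i). ∎

**Theorem 5.2.** *Let $\varphi:U(N,\kappa')\to U(M,\kappa)$ be a homomorphism which is injective on the subalgebra $U(\mathbb Z\mu,\kappa')$ for each nonzero $\mu\in N$. Then $\kappa'=a\kappa$ and $aN\subseteq M$ for some $a\in\mathbb C^*$, and $\varphi$ is of the form (2.2).*

*Proof.* Put $y_\nu=\varphi(L_\nu)$ and fix $\mu\ne0$. Let $B_\pm$ be the subalgebra generated by the $y_{\pm k\mu}$, $k\ge1$. It is the enveloping algebra of an infinite dimensional Lie algebra, so its Gelfand–Kirillov dimension is infinite. Both ${\rm ad}\,y_0$ and ${\rm ad}\,y_{\mp\mu}$ are locally finite at the elements of $B_\pm$. By Lemma 5.1(ii), each of $y_0,y_\mu,y_{-\mu}$ lies in $U_{\ge0}$ or in $U_{\le0}$.

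**Claim.** *$y_0\in\mathbb C[L_0]$.*

Suppose not. Reversing the ordering if necessary, we may assume that $y_0\in U_{\ge0}$. Take $t=t'$ so large that each of $y_0,y_{\pm\mu}$ either lies in $\mathbb C[L_0]$ or has its symbol outside $\mathbb C[x_0]$. Then the symbol of $y_0$ contains a positive variable. By Lemma 5.1(i), the symbols of each of $B_+$ and $B_-$ involve infinitely many negative variables. By Lemma 3.2, the symbols of $y_{-\mu}$ and $y_\mu$ contain no negative variable. Hence $y_{\pm\mu}\in U_{\ge0}$.

The algebra $U_{\ge0}$ is graded by the eigenvalues of ${\rm ad}\,L_0$. These weights are nonnegative, and the component of weight zero is the commutative algebra $\mathbb C[L_0]$. Now $2\mu y_0$ differs from $[y_{-\mu},y_\mu]$ by a scalar. So, apart from a scalar, $y_0$ has only components of positive weight. Comparing the lowest weights in $[y_0,y_\mu]=\mu y_\mu$ gives a contradiction. The claim is proved.

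Write $y_0=p(L_0)$. If $u$ has weight $\rho$, then $[y_0,u]=u\,(p(L_0+\rho)-p(L_0))$. Apply this to the weight components of $y_\nu$. We find that $y_0=a^{-1}L_0+\gamma$ with $a\in\mathbb C^*$ and $\gamma\in\mathbb C$, and that $y_\nu$ has weight $a\nu$. In particular $aN\subseteq M$.

Suppose that $a\mu>0$. By their weights, $y_\mu\in U_{\ge0}$ and $y_{-\mu}\in U_{\le0}$. So their ordinary symbols satisfy the hypotheses of Lemma 3.3. Both are polynomials, so $e=0$. Thus $y_{\pm\mu}$ has degree one and weight $\pm a\mu$. As $\mu$ was arbitrary,

$$y_\nu=a^{-1}\chi(\nu)L_{a\nu}\qquad\text{for all }\nu\ne0,$$

with $\chi(\nu)\in\mathbb C^*$. Put $\chi(0)=1$. The relations (2.1) give $\chi(\rho+\nu)=\chi(\rho)\chi(\nu)$ for $\rho\ne\nu$, so $\chi$ is a character. They also give

$$\tfrac{a\kappa}{12}\nu^3=-2\gamma\nu+\tfrac{\kappa'}{12}\nu^3\qquad\text{for all }\nu\in N.$$

Hence $\gamma=0$ and $\kappa'=a\kappa$. ∎

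Pham and Tan [PT] proved that $U(\mathbb Z,\kappa)$ is a simple ring for every $\kappa\ne0$. We use their theorem only in part (ii) below.

**Corollary 5.3.** *(i) ${\rm Aut}\,U(M,0)\simeq{\rm Hom}(M,\mathbb C^*)\rtimes\{a\in\mathbb C^*\,|\,aM=M\}$. For $\kappa\neq0$, ${\rm Aut}\,U(M,\kappa)\simeq{\rm Hom}(M,\mathbb C^*)$.*

*(ii) If $\kappa'\ne0$, then every homomorphism $U(N,\kappa')\to U(M,\kappa)$ is of the form (2.2). In particular, for $\kappa\ne0$ every endomorphism of $U(M,\kappa)$ is an automorphism.*

*Proof.* Part (i) is immediate from Theorem 5.2. In (ii), each subalgebra $U(\mathbb Z\mu,\kappa')\simeq U(\mathbb Z,\mu\kappa')$ is simple, so the theorem applies. For an endomorphism, $\kappa=a\kappa$ forces $a=1$. ∎

The condition $\kappa\neq0$ is needed for the last assertion. Indeed $L_n\mapsto\frac12L_{2n}$ is an injective endomorphism of $U(\mathbb Z,0)$ which is not onto.

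## §6. Generalized Witt algebras

Let $T$ be a nonzero finite dimensional vector space, and let $A$ be a subgroup of $T^*$ which spans $T^*$. We write $\eta(\rho)$ for the pairing of $\eta\in T$ with $\rho\in A$. The generalized Witt algebra $W(A,T)=\mathbb C[A]\otimes T$ of [DZ] has the bracket

$$[t^\rho\eta,\,t^\nu\eta']=t^{\rho+\nu}\big(\eta(\nu)\eta'-\eta'(\rho)\eta\big).$$

As in Section 2, its enveloping algebra has a division ring of fractions $D(A,T)$. By [DZ], the Lie algebra determines the pair $(A,T)$. We show that the division ring already does.

**Theorem 6.1.** *$D(A',T')\simeq D(A,T)$ if and only if there is a linear isomorphism $T'\to T$ whose transpose maps $A$ onto $A'$.*

*Proof.* Sufficiency is clear. Let $\varphi:D(A',T')\to D(A,T)$ be an isomorphism, and let $B$ be the image of the enveloping algebra. Now let $K$ be the field of fractions of the symmetric algebra of $W(A,T)$. Order $A$ as in Section 2. Define tops by the indices $\rho$ of the variables $t^\rho\eta$, and use the expansion by weights in $A$ as in Lemma 2.2. For $g\in K$, let $g_\rho\in K\otimes T$ be the gradient of $g$ with respect to the variables in $t^\rho T$.

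Fix $0\ne\eta'\in T'$, and put $y=\varphi(\eta')$, $f=\sigma(y)$ and $X=\{f,\cdot\}$. The operator ${\rm ad}\,y$ is diagonalizable and nonzero on $B$.

**Claim.** *$f\in T$.*

The elements $g\in K$ whose iterates $X^kg$ involve only finitely many variables form a subfield. It contains the symbols of $B$, so it equals $K$.

Suppose that ${\rm top}\,f=\tau>0$. If $\dim T=1$, this contradicts Lemma 3.1. So let $\dim T\ge2$ and put $u=f_\tau\neq0$. Whenever ${\rm top}\,g=\rho>\tau$, no index larger than $\rho+\tau$ occurs in $Xg$, and

$$(Xg)_{\rho+\tau}=u(\rho)\,g_\rho-g_\rho(\tau)\,u.$$

Choose $\rho>\tau$ with $u(\rho+k\tau)\ne0$ for all $k\geq0$. If $u(\tau)\ne0$, take $\rho=2\tau$. Otherwise take any $\rho>\tau$ with $u(\rho)\ne0$, which exists because $A$ spans $T^*$. Choose $\eta\in T$ outside $Ku$, and let $g=t^\rho\eta$. By induction,

$$(X^kg)_{\rho+k\tau}\equiv\prod_{i<k}u(\rho+i\tau)\cdot\eta\not\equiv0\pmod{Ku}.$$

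So the iterates of $g$ involve infinitely many variables, a contradiction. Using both orderings, we conclude that $f$ is a rational function of the variables in $T$.

Hence $X$ multiplies each term of weight $\rho$ by $f_0(\rho)$, and $X$ kills $f_0(\rho)$. Therefore $\ker X^2=\ker X$. As in Claim 1 of Theorem 4.1, it follows that $\deg y=1$. Then $X$ is the operator induced by ${\rm ad}\,y$ on symbols, so each $\sigma(b)$, $b\in B$, is killed by a nonzero complex polynomial in $X$. Thus $f_0(\rho)\in\mathbb C$ for every weight $\rho$ in the expansion of such a symbol. These weights generate $A$, so $f_0\in T$. By Euler's formula, $f=f_0\in T$. The claim is proved.

Consequently $\eta'\mapsto\sigma(\varphi(\eta'))$ is an injective linear map $T'\to T$. The same argument for $\varphi^{-1}$ gives $\dim T\le\dim T'$, so the map is bijective. Use it to identify $T'$ with $T$.

The symbol of $\varphi(t^{\rho'}\eta')$ has weight $\rho'$, so $A'\subseteq A$. All weights in the symbols of $B$ lie in $A'$, and these weights generate $A$. Hence $A=A'$. ∎
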